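# Completeness of the $P_\infty$ algebra, and the local and point symmetries of higher KP equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** All symmetries of any finite system of at least two KP flows are determined. They are exhausted by the completed $P_\infty$ algebra, which is the algebra of fractional pseudodifferential operators in the highest time $t_n$, modulo constants. The local symmetries of the Zakharov–Shabat equation of orders $m<n$ depend on exactly $n+1$ functions of $t_n$, and on $n+2$ in potential form. Point symmetries are singled out by a criterion that does not depend on the choice of dependent variables. They contain a Virasoro algebra if $n\ge 2m-1$, and form a solvable algebra otherwise. For $m=2$ this proves that the list of Orlov and Winternitz is complete.

## I. Introduction

The subject of this paper is the full set of symmetries of the higher equations of the Kadomtsev–Petviashvili (KP) hierarchy. A symmetry is an infinitesimal flow commuting with the given ones. It may depend on the independent variables and on derivatives of any finite order, and it is not assumed to be polynomial.

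The point symmetries of the KP equation itself form a Kac–Moody–Virasoro algebra [1,2], and its complete point and contact pseudogroups were recently found in [3]. Orlov and Schulman [4] constructed additional symmetries of the hierarchy by dressing pseudodifferential operators (PDOs). Lou [5] obtained nonlocal symmetries of the KP equation containing arbitrary functions of time. Orlov and Winternitz [6,7] enlarged the additional symmetries to an algebra $P_\infty$. From it they extracted a Kac–Moody–Virasoro algebra of point symmetries for each equation $KP_n$ in the variables $x,t_2,t_n$.

For the higher equations these results produce symmetries but do not exclude others. The possibility that all symmetries arise by dressing is raised, without proof, in [8]. Ref. [6] also asks whether each $P_\infty$ flow is a point symmetry in suitable variables. It further proposes the Kac–Moody–Virasoro structure as a test for equations originating from KP. Some integrable equations are known to lack this structure [9], and we shall see that this happens inside the KP hierarchy too.

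We consider any finite set of at least two flows, the highest being $t_n$, and obtain the following results.

1. Every symmetry belongs to the completed $P_\infty$ algebra (Theorem 1).
2. All local symmetries of the corresponding Zakharov–Shabat system are found, with their commutators (Theorem 2).
3. The flows that are point symmetries in some finite set of dependent variables are characterized (Theorem 3).
4. The point symmetries contain a Virasoro algebra exactly when the times satisfy a numerical semigroup condition (Theorem 4).

The flows themselves are those of [4,6]. What is new is their completeness, the treatment of arbitrary sets of times, and the criteria in items 3 and 4. The proofs use the symbolic method [10] and the idea of Zakharov and Schulman [11] that a symmetry is additive on resonant triples of waves. A subquotient of fractional PDOs similar to that of Theorem 2 appears for the Schrödinger–Virasoro algebra in [12].

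Section II describes the systems and the $P_\infty$ flows. Section III solves the linearized equations. The theorems are stated and proved in Section IV.

## II. Finite systems of KP flows and the $P_\infty$ symmetries

### A. The Sato system

Let $J$ be a finite set of at least two integers $\ge2$. Put $n=\max J$, $J'=J\setminus\{n\}$ and $\bar J=J\cup\{1\}$. The independent variables ("times") are $t_j$, $j\in\bar J$, with $x=t_1$ and $t=t_n$. Let
$$K=1+\sum_{i\ge1}K_i\partial^{-i},\qquad L=K\partial K^{-1},\qquad B_k=(L^k)_+,\qquad w=-2K_1 .$$

The $x$-derivatives $u=K_i^{(a)}$ are called *jet variables* and have weight $|u|=i+a$. Let $\mathcal P$ be the ring of polynomials in them with constant coefficients. Let $\mathcal B$ be the ring of smooth functions of the times and of finitely many jet variables. The times range over a product of intervals. The jet variables range over a connected open set defined by conditions on finitely many of them.

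The KP flows are the commuting derivations
$$X_kK=-(L^k)_-K=B_kK-K\partial^k,\qquad k\ge1 .$$
The derivation $X_k$ raises weights by $k$, and $X_1$ is the $x$-derivative of the jet variables. The *Sato system* is $\partial K/\partial t_j=X_jK$, $j\in J$. Its total derivatives are $D_j=\partial/\partial t_j+X_j$, $j\in\bar J$, and PDOs over $\mathcal B$ are multiplied by the rule $\partial f=f\partial+D_1f$. We use the standard identities [13]
$$D_jB_l-D_lB_j=[B_j,B_l],\qquad D_j(KAK^{-1})-[B_j,KAK^{-1}]=K\big(D_jA-[\partial^j,A]\big)K^{-1}.\tag{2.1}$$

A *symmetry* of the Sato system is a vector field in the jet variables, with coefficients in $\mathcal B$, that commutes with all $D_j$.

### B. The algebra $\Psi$ and its flows

For a smooth function $h(t)$ put
$$\Theta=\frac1n\Big(x\partial^{1-n}+\sum_{j\in J'}jt_j\partial^{j-n}\Big),\qquad T=t+\Theta,\qquad h(T)=\sum_{k\ge0}\frac{h^{(k)}(t)}{k!}\Theta^k .$$
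Let $\Psi_r$ consist of the series
$$A=\sum_{\alpha\le r}h_\alpha(T)\partial^\alpha=\sum_{k\le r}a_k\partial^k ,\tag{2.2}$$
and let $\Psi=\bigcup_r\Psi_r$. The $a_k$ are functions of the times.

When the times outside $\bar J$ vanish, the operator $\hat x$ of [6] equals $nT\partial^{n-1}$. Hence the generators $\hat x^k\partial^l$ of $P_\infty$ lie in $\Psi$, negative powers being expanded in $\partial^{-1}$ for $t\ne0$. The space $\Psi$ completes their span by admitting smooth functions and infinite sums.

**Lemma 1.** *A PDO $A$ over $\mathcal B$ satisfies $D_jA=[\partial^j,A]$ for all $j\in J$ if and only if $A\in\Psi$.*

*Proof.* For $j<n$ the derivation $D_j-\operatorname{ad}\partial^j$ annihilates $h(t)$ and $\Theta$. For $j=n$ it sends them to $h'(t)$ and $-1$. In both cases it annihilates $h(T)\partial^\alpha$.

Conversely, let $A=\sum_{i\ge0}c_i\partial^{\alpha-i}$ satisfy the equations. Then $[\partial^n,A]$ has order at most $\alpha$, which gives $D_1c_0=\dots=D_1c_{n-2}=0$. For $j<n$ the order of $[\partial^j,A]$ is therefore less than $\alpha$, so $D_jc_0=0$. The equation $D_1c_0=0$ forces $c_0$ to be free of jet variables. Thus $c_0=h(t)$. Subtract $h(T)\partial^\alpha$ and repeat. ∎

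In particular $\Psi$ is an algebra. On it $\operatorname{Ad}\partial^n=1+N$, where $NA=(\partial A/\partial t)\partial^{-n}$. Both $N$ and $\operatorname{Ad}\partial-1$ lower the order, so taking logarithms gives $\operatorname{Ad}\partial^\alpha=(1+N)^{\alpha/n}$. That is,
$$\partial^\alpha h(T)=\sum_{k\ge0}\binom{\alpha/n}{k}h^{(k)}(T)\,\partial^{\alpha-nk}.\tag{2.3}$$
So $h(T)\partial^\alpha\mapsto h(t)\partial_t^{\alpha/n}$ identifies $\Psi$ with the algebra of PDOs in $t$ with orders in $\frac1n\mathbb Z$.

For $A\in\Psi$ put $C=KAK^{-1}$ and $V_AK=-C_-K$. By (2.1), $D_jC=[B_j,C]$. Hence $D_jC_-=[B_j,C_-]_-$, while $V_AB_j=[B_j,C_-]_+$. These relations give $[V_A,D_j]K=0$, so $V_A$ is a symmetry. As in [4,6,13],
$$V_AB_j=D_jC_++[C_+,B_j],\qquad V_Aw=2\operatorname{res}C,\qquad [V_A,V_{A'}]=-V_{[A,A']}.\tag{2.4}$$

We say that a vector field has weight $\le s$ if it sends each jet variable $u$ to a polynomial of weight $\le|u|+s$. Coefficients depending on the times count as having weight zero.

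**Lemma 2.** *(i) If $A$ has leading term $h(T)\partial^r$ with $r\ge1$, then $V_A-h(t)X_r$ has weight $\le r-1$.*

*(ii) If $A\in\Psi_n$, then the $a_k$ with $k\ge2$ do not depend on $x$, and $V_A-\sum_{k=1}^na_kX_k$ has weight $\le0$. Moreover, with $W_k=X_kw=2\operatorname{res}L^k$,*
$$C_+=\sum_{k=0}^na_kB_k,\qquad V_Aw=\sum_{k=1}^na_kW_k+\frac{\partial a_1}{\partial x}\,w+2a_{-1}.\tag{2.5}$$

*Proof.* Give $\partial$ weight 1. Then $C=\sum_k(Ka_kK^{-1})L^k$, and
$$Ka_kK^{-1}-a_k=\tfrac12w\,\frac{\partial a_k}{\partial x}\,\partial^{-2}+O(\partial^{-3}).$$
This difference has weight $\le-1$ and vanishes if $a_k$ is independent of $x$. When $V_A$ is prolonged to $K_i^{(a)}$, each derivative falling on $a_k$ also lowers the weight. This proves (i). For (ii), note that $x$ enters $T$ only through $x\partial^{1-n}$, so it enters $A\in\Psi_n$ only in orders $\le1$. ∎

### C. The Zakharov–Shabat equations

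Write $Q=B_n=\partial^n+\sum_{j\le n-2}q_j\partial^j$. Since $L^n=Q+O(\partial^{-1})$, we have
$$B_k=(Q^{k/n})_+\ \ (k\le n),\qquad W_k=2\operatorname{res}Q^{k/n}\ \ (k<n),\qquad W_n=D_nw .\tag{2.6}$$
So $Q$ satisfies the closed *Zakharov–Shabat system*
$$D_mQ=D_nB_m+[B_m,Q],\qquad m\in J'.\tag{2.7}$$
These are evolution equations in $t_m$, with $x$ and $t$ as space variables. The *potential system* has unknowns $w,q_0,\dots,q_{n-3}$ and consists of (2.7) together with
$$q_{n-2}=\tfrac n2w_x,\qquad D_mw=2\operatorname{res}Q^{m/n},\qquad m\in J'.\tag{2.8}$$
For $J=\{2,n\}$ this is the equation $KP_n$ of [6], with the integrals that occur in the scalar equation for $w$ kept as unknowns. For $n=3$ it is the potential KP equation.

Let $B_m'(U)$ be the variation of $(Q^{m/n})_+$ under $\delta Q=U$. The linearization of (2.7) is
$$D_mU=\ell_mU:=[B_m,U]+D_nB_m'(U)+[B_m'(U),Q].\tag{2.9}$$
A solution $U=\sum_{j\le n-2}U_j\partial^j$ of (2.9) for all $m\in J'$, with $U_j\in\mathcal B$, is called a *shadow*. If $V$ is a symmetry, then $VQ$ is a shadow.

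We say that $U$ has weight $s$ if each $U_j$ is a homogeneous polynomial of weight $s+n-j$. Then $s\ge-n$. Such a $U$ can have a term free of jet variables only if $s\le-2$, and that term is a multiple of $\partial^{n+s}$. The operator $\ell_m$ is a matrix polynomial in $D_1,D_n$ with coefficients in $\mathcal P$. It is homogeneous of weight $m$ when $D_j$ is given weight $j$.

## III. Solutions of the linearized equations

In subsections A–C we fix one $m\in J'$.

### A. Symbols and the dispersion law

The *symbol* $\hat f(\lambda,\mu)$ of a polynomial $f$ is obtained from its linear part by the substitution $K_i^{(a)}\mapsto\mu^{i-1}(\lambda-\mu)^a$. This amounts to evaluating the linear part on $K-1=e^{(\lambda-\mu)x}(\partial-\mu)^{-1}$. It identifies linear forms of weight $d$ with homogeneous polynomials of degree $d-1$.

Put $[k]=\lambda^k-\mu^k$ for $k\ge1$ and $[k]=0$ for $k\le0$. Write $\xi=[1]$, $\tau=[n]$, $\omega=[m]$ and $\kappa=(\xi,\tau)$. The linear parts of $X_kK$ and $Q$ are $[\partial^k,K]_-$ and $-[\partial^n,K]_+$. Writing $z$ for $\partial$, we get
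$$\widehat{X_kf}=[k]\hat f,\qquad \hat w=-2,\qquad \hat Q=e(\lambda,\mu;z):=-\frac{p(z)}{z-\mu},\qquad p(z)=(z+\xi)^n-z^n-\tau .\tag{3.1}$$

For generic $\kappa$ there are $n-1$ points $(\lambda,\mu)$ over $\kappa$, one for each root $\mu$ of $p$. We call them the *fibre*. The corresponding polynomials $e$ are multiples of the Lagrange interpolation polynomials. They therefore form a basis of the polynomials in $z$ of degree $\le n-2$.

Replace $Q$ in $\ell_m$ by an operator $Q_0(\partial)$ with constant coefficients, put $P_0=(Q_0^{m/n})_+$, and apply $\ell_m$ to $e^{\xi x+\tau t}U(\partial)$. The first term of (2.9) multiplies $U(z)$ by $P_0(z+\xi)-P_0(z)$. The other two give a multiple of $Q_0(z+\xi)-Q_0(z)-\tau$. Since the sum has degree $\le n-2$, the operator acts as
$$U(z)\mapsto\big(P_0(z+\xi)-P_0(z)\big)U(z)\quad \bmod\ \big(Q_0(z+\xi)-Q_0(z)-\tau\big).$$
Its eigenvalues are $P_0(\lambda)-P_0(\mu)$, where $\lambda-\mu=\xi$ and $Q_0(\lambda)-Q_0(\mu)=\tau$.

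Let $\Omega(\kappa)$ be this matrix for $Q_0=\partial^n$. Then $\Omega e=\omega e$, and evaluation at $z=\mu$ is the corresponding left eigenvector. Let $\delta_k$ denote the derivative at $\epsilon=0$, with $\kappa$ fixed, for $Q_0=\partial^n+\epsilon\partial^k$. Implicit differentiation gives
$$\frac{\partial\omega}{\partial\xi}\Big|_\tau=m(\lambda\mu)^{m-1}\frac{[n-m]}{[n-1]},\qquad \delta_k\omega=\frac mn\Big([k+m-n]-\frac{[m-1][k]}{[n-1]}\Big).\tag{3.2}$$

**Lemma 3.** *(i) For $1\le k\le n-2$, the function $\delta_k\omega$ is not a constant multiple of $[k+m-n]$. In particular it is nonzero.*

*(ii) For $k\ge2$ and generic points $(\lambda_i,\mu_i)$, $i=1,\dots,k$, the matrix $R_k=\sum_i\omega_i-\Omega(\sum_i\kappa_i)$ is invertible.*

*Proof.* (i) Otherwise $[m-1][k]=c\,[l][n-1]$, where $l=k+m-n$. The left side is nonzero, so $l\ge1$ and $c\ne0$. Since $l<\min(m-1,k)$, the power $\mu^l$ occurs on the right but not on the left.

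(ii) Near generic points the $\kappa_i$ are coordinates. If $\det R_k\equiv0$, then $\sum_i\omega_i(\kappa_i)=\omega_0(\sum_i\kappa_i)$ on an open set, for some branch $\omega_0$ of $\omega$. Differentiating in $\kappa_1$ and then in $\kappa_2$ shows that $\omega_0$ is affine. Then $[m]=c_0+c_1[1]+c_2[n]$, which is false for $1<m<n$. ∎

### B. Polynomial dependence on the jet variables

**Lemma 4.** *Every shadow is a polynomial in the jet variables.*

*Proof.* For a monomial $M=u_1\cdots u_k$ in the jet variables, let $|M|$ be its weight and $\partial_M=\partial^k/\partial u_1\cdots\partial u_k$. For $k,d\ge1$ we say that $f\in\mathcal B$ has *type* $(k,d)$ if $\partial_Mf=0$ in the following two cases:

- $\deg M<k$ and $|M|\ge d$;
- $\deg M=k$ and $|M|>d$.

The *leading symbol* of such an $f$ is
$$f^\sharp=\sum_{|u_1|+\dots+|u_k|=d}\partial_{u_1\cdots u_k}f\ \prod_{i=1}^k\hat u_i(\lambda_i,\mu_i).$$
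It vanishes only if all the derivatives in the sum vanish. We need two rules for $f$ of type $(k,d)$.

(a) If $g\in\mathcal P$ is homogeneous of weight $c>0$, then $gf$ has type $(k,d+c)$ and zero leading symbol.

Indeed, let $\deg M\le k$ and $|M|\ge d+c$. A nonzero term $\partial_{M'}g\,\partial_{M''}f$ of $\partial_M(gf)$ needs $|M'|\le c$, hence $|M''|\ge d$. Either $\deg M''<k$, or $M''=M$ and $|M''|>d$. In both cases the term vanishes.

(b) The functions $X_jf$ and $D_jf$ have type $(k,d+j)$ and leading symbol $\sum_i(\lambda_i^j-\mu_i^j)f^\sharp$.

Indeed, the Leibniz rule gives
$$\partial_MD_jf=D_j\partial_Mf+\sum_{M'M''=M,\ M'\ne1}\ \sum_u\partial_{M'}(X_ju)\,\partial_{M''u}f ,$$
and likewise for $X_j$. Let $\deg M\le k$ and $|M|\ge d+j$. The first term vanishes. A nonzero term of the sum needs $|M'|\le|u|+j$, hence $|M''u|\ge d$. This forces $\deg M=k$, $\deg M'=1$, $|M|=d+j$ and $|M'|=|u|+j$. So only the linear part of $X_ju$ contributes, and (3.1) applies.

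Now let $U$ be a shadow. Choose $r\ge0$ such that $\partial_uU_j=0$ whenever $|u|>r+n-j$. We claim that $\partial_MU_j=0$ whenever $|M|>r+n-j$.

Suppose not. Let $k\ge2$ be the least degree in which this fails. Let $s>r$ be the largest value of $|M|-(n-j)$ with $\deg M=k$ and $\partial_MU_j\ne0$. Then each $U_j$ has type $(k,s+n-j)$, and the vector $U^\sharp$ of leading symbols is nonzero. The operator $\ell_m$ equals $\Omega(D_1,D_n)$ plus terms with coefficients of positive weight. By (a) and (b), equation (2.9) gives $R_kU^\sharp=0$. This contradicts Lemma 3(ii).

The claim implies that all derivatives of $U$ of order greater than $r+n$ in the jet variables vanish. ∎

### C. Solutions independent of the times

Let $\ell^{(0)}$ be $\ell_m$ with $D_1,D_n$ replaced by $X_1,X_n$. Let $\ell^{(1)}$ be the formal derivative of $\ell^{(0)}$ with respect to $X_1$. Put $\Delta=X_m-\ell^{(0)}$. For $G=\sum_{j\le n-2}G_j\partial^j$ with $G_j\in\mathcal P$, define
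$$\sigma(G)=\hat G(\lambda,\mu;\mu)\big/e(\lambda,\mu;\mu).$$

Let $G$ have weight $s$ and constant term $\epsilon\partial^{n+s}$, with $\epsilon=0$ if $s\ge-1$. The second variation of (2.7) is symmetric, so the symbol of $\Delta G$ is $(\omega-\Omega)\hat G-\epsilon(\delta_{n+s}\Omega)e$. First-order perturbation of the eigenvalue $\omega$ now gives
$$\sigma(\Delta G)=-\epsilon\,\delta_{n+s}\omega,\qquad \sigma(X_rQ)=[r],\qquad \sigma(\ell^{(1)}X_rQ)=[r]\,\frac{\partial\omega}{\partial\xi}.\tag{3.3}$$

**Lemma 5.** *Let $G$ have weight $s>-n$ and satisfy $\Delta G=0$. Then $G$ is a constant multiple of $X_sQ$ if $s\ge1$, and $G=0$ if $s\le0$.*

*Proof.* By (3.3) and Lemma 3(i), $G$ has no constant term. Hence $\Omega\hat G=\omega\hat G$. Expand over the fibre:
$$\hat G(\lambda,\mu)=\sum_bc_b\,e(\lambda^b,\mu^b),\qquad(\lambda^0,\mu^0)=(\lambda,\mu).$$
Only points with the same value of $\omega$ occur, and $c_0=\sigma(G)=:\rho(\lambda,\mu)$. (Terms with $b\ne0$ cannot be discarded yet, because $\omega$ is a multiple eigenvalue when $m$ and $n$ are both odd.)

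*The two-wave solution.* Put $\zeta(z)=\sum_{j\in\bar J}t_jz^j$ and $\theta_i=\zeta(\lambda_i)-\zeta(\mu_i)$. With $\epsilon_1^2=\epsilon_2^2=0$, the operator
$$K=1+\sum_{i=1}^2\epsilon_ie^{\theta_i}(\partial-\mu_i)^{-1}+\epsilon_1\epsilon_2e^{\theta_1+\theta_2}\Big(\frac{(\partial-\mu_1)^{-1}}{\lambda_1-\mu_2}+\frac{(\partial-\mu_2)^{-1}}{\lambda_2-\mu_1}\Big)\tag{3.4}$$
solves the Sato system. This follows by the usual argument [14]. The function $\psi=Ke^{\zeta(z)}$ satisfies $\operatorname{res}_{z=\mu_i}\psi=\epsilon_i\psi(\lambda_i)$. The function $(\partial_{t_j}-B_j)\psi$ satisfies the same conditions and has the form $e^\zeta\sum_i\gamma_i/(z-\mu_i)$. It vanishes because the $\epsilon_i$ are nilpotent.

For $f\in\mathcal P$, let $f_{12}$ be the coefficient of $\epsilon_1\epsilon_2e^{\theta_1+\theta_2}$ in the value of $f$ on (3.4). It has at most simple poles, located on $\lambda_2=\mu_1$ and $\lambda_1=\mu_2$. Only the linear part of $f$ contributes to them, and
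$$\operatorname*{res}_{\lambda_2=\mu_1}f_{12}=\hat f(\lambda_1,\mu_2).\tag{3.5}$$

*Additivity.* In order $\epsilon_1\epsilon_2$, equation (2.7) and the equation $\Delta G=0$ read
$$R_2Q_{12}=F(e_1,e_2),\qquad R_2G_{12}=F(\hat G_1,e_2)+F(e_1,\hat G_2).$$
Here the subscripts refer to the two waves, and $F$ is a bilinear map depending only on $\kappa_1,\kappa_2$. The matrix $R_2$ is generically invertible. It does not change when a wave is replaced by another point of its fibre with the same $\omega$. Therefore
$$G_{12}=\sum_bc_{1,b}\,Q_{12}(1^b,2)+\sum_bc_{2,b}\,Q_{12}(1,2^b),$$
where $1^b$ stands for $(\lambda_1^b,\mu_1^b)$, and similarly for $2^b$.

Consider a generic point $(\lambda_1,\mu_1,\lambda_2,\mu_2)=(\lambda,\mu,\mu,\nu)$ of the hyperplane $\lambda_2=\mu_1$. The terms with $b\ne0$ are regular there. Indeed $\mu_1^b\ne\mu$ and $\lambda_2^b\ne\mu$. Also $\lambda_1^b\ne\nu$ and $\mu_2^b\ne\lambda$, because $\nu$ is independent of the first wave and $\lambda$ of the second. Taking residues by (3.5), we obtain
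$$\hat G(\lambda,\nu)=\big(\rho(\lambda,\mu)+\rho(\mu,\nu)\big)\,e(\lambda,\nu).$$

Thus $\hat G=\rho e$ and $\rho(\lambda,\nu)=\rho(\lambda,\mu)+\rho(\mu,\nu)$. It follows that $\rho(\lambda,\mu)=\varphi(\lambda)-\varphi(\mu)$ with $\varphi$ rational. The coefficient of $z^{n-2}$ in $\hat G$ is $-n\xi\rho$ and is a polynomial, so $\varphi$ has no finite poles. By homogeneity $\rho=c\,[s]$ for a constant $c$.

Subtract $cX_sQ$ from $G$ if $s\ge1$. The result solves $\Delta G=0$ and has no terms of degree $\le1$. If it had a lowest part of degree $k\ge2$, the leading symbol of that part would be annihilated by $R_k$. Lemma 3(ii) excludes this. ∎

### D. Dependence on the times

**Proposition 1.** *Every shadow equals $V_AQ$ for some $A\in\Psi$.*

*Proof.* By Lemma 4, a nonzero shadow is a finite sum $U=\sum_{s\le r}U^s$, where $U^s$ has weight $s$ and $U^r\ne0$. Fix $m\in J'$ and substitute $D_j=X_j+\partial/\partial t_j$ in (2.9). For $s\ge r-m$, the component of weight $s+m$ is
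$$\Delta U^s=\ell^{(1)}\partial_xU^{s+1}-\partial_{t_m}U^{s+m}+\big(\text{terms in }\partial_x^aU^{s+a},\ a\ge2\big).\tag{3.6}$$
No $t$-derivative appears, since it would act on a component of weight at least $s+n>r$.

For $s=r$ we get $\Delta U^r=0$. Apply Lemma 5 at each value of the times. Either $r=-n$, or $r\ge1$ and $U^r=cX_rQ$ with $c$ a function of the times.

Let $r\ge1$, and take $s=r-1,r-2,\dots,r-m$ in turn. Assume inductively that $\Delta U^{s+1}=0$ and that $U^{s'}$ is independent of $x$ for $s'\ge s+2$. Since $s+1>-n$, Lemma 5 gives $\partial_xU^{s+1}=c_1X_{s+1}Q$, with $c_1=0$ if $s<0$. Also $\partial_{t_m}U^{s+m}=c_2X_{s+m}Q$, where $c_2=\partial c/\partial t_m$ if $s=r-m$ and $c_2=0$ otherwise. Applying $\sigma$ to (3.6) gives
$$-\epsilon\,\delta_{n+s}\omega=c_1[s+1]\frac{\partial\omega}{\partial\xi}-c_2[s+m],\qquad s+m\ge1 .$$

- If $s\ge-1$, then $\epsilon=0$. By (3.2), $\partial\omega/\partial\xi$ vanishes at $\mu=0$. Hence $c_2=0$, and then $c_1=0$.
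- If $s\le-2$, then $c_1=0$ and $2\le n+s\le n-2$. Lemma 3(i) gives $\epsilon=0$, and then $c_2=0$.

In both cases $\partial_xU^{s+1}=0$ and $\Delta U^s=0$, so the induction continues. Its first step shows $\partial c/\partial x=0$, and its last step shows $\partial c/\partial t_m=0$.

This holds for every $m\in J'$, so $c=h(t)$. By Lemma 2(i), subtracting $V_{h(T)\partial^r}Q$ lowers $r$.

After finitely many subtractions we are left with $U=0$ or $r=-n$. Then $U=g$ is a function of the times, $B_m'(g)=0$, and (2.9) becomes $\partial g/\partial t_m=[B_m,g]$. The coefficient of $\partial^{m-1}$ gives $\partial g/\partial x=0$, and then $\partial g/\partial t_m=0$. So $g=h'(t)$ for some $h$. By (2.4) and (2.5), this is $V_{h(T)}Q$. ∎

## IV. $P_\infty$ symmetries, local symmetries and Lie point symmetries

### A. Completeness of $P_\infty$

**Theorem 1.** *Every symmetry of the Sato system equals $V_A$ for some $A\in\Psi$, unique up to an additive constant. Thus $A\mapsto-V_A$ is an isomorphism of $\Psi/\mathbb R$ onto the full symmetry algebra.*

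*Proof.* Let $V$ be a symmetry. By Proposition 1 we may subtract some $V_A$ and assume $VQ=0$. Then $VB_j=0$ for $j\in J$, by (2.6). Hence $E=K^{-1}VK$ has negative order and satisfies $D_jE=[\partial^j,E]$ for $j\in J$. By Lemma 1, $E\in\Psi_{-1}$, and so $V=V_{-E}$.

For uniqueness, let $V_A=0$ and let $h(T)\partial^r$ be the leading term of $A$. Lemma 2(i) excludes $r\ge1$. If $r=0$, then $h'=V_AQ=0$, and we subtract the constant $h$. If $r<0$, then $V_AK=-KA$, so $A=0$. The commutators are given by (2.4). ∎

### B. Local symmetries

A *local function* for system (2.7), or for the potential system, is a smooth function of the times and of finitely many $x$- and $t$-derivatives of the unknowns. A *local symmetry* is a solution of the linearized system in local functions. This is the usual notion of a generalized symmetry.

Write $e=\sum_je_jz^j$, so that $\hat q_j=e_j$. The $e_j$ are linearly independent over $\mathbb C[\xi,\tau]$, because the vectors $e$ over a generic fibre form a basis. Also $e_{n-2}=\frac n2\xi\hat w$. Thus, for either system, the derivatives of the unknowns are homogeneous elements of $\mathcal P$ with linearly independent linear parts. They can therefore be completed to a system of homogeneous polynomial coordinates. Consequently the local functions embed in $\mathcal B$, and the homogeneous components of a local polynomial are local.

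Let $Z_\alpha(h)$ be the action on the unknowns of $V_A$, where
$$A=h(T)\partial^\alpha+\frac{\alpha}{2n}\,h'(T)\partial^{\alpha-n}.$$
For $\alpha\le n$ it is given explicitly by (2.4)–(2.6).

**Theorem 2.** *The local symmetries of the potential system are exactly*
$$\sum_{\alpha=-1}^nZ_\alpha(h_\alpha),$$
*with arbitrary smooth functions $h_\alpha(t)$. Those of system (2.7) are the same sums without the term $\alpha=-1$. The only linear relation is $Z_0(1)=0$. The commutators are*
$$[Z_\alpha(h),Z_\beta(g)]=\frac1nZ_{\alpha+\beta-n}\big(\beta h'g-\alpha hg'\big),\tag{4.1}$$
*where $Z_\gamma=0$ for $\gamma$ below the stated range.*

*Proof.* By (2.4)–(2.6), $V_A$ acts locally when $A\in\Psi_n$.

Conversely, by Proposition 1 a local symmetry has $\delta Q=V_AQ$ for some $A\in\Psi$. In the potential case, (2.8) shows that $\delta w-V_Aw$ is annihilated by $D_1$ and by all $D_m$. It is therefore a function $2h(t)$. We absorb it by adding $h(T)\partial^{-1}$ to $A$.

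Suppose that $A$ has order $r>n$. By Lemma 2(i), $X_r$ then acts locally on the unknowns. We compare degrees with orders of vanishing at $\xi=0$, using that $\tau$ and all $e_j$ are divisible by $\xi$.

For system (2.7), local symbols are combinations of the $\xi^a\tau^be_j$. Such a term is divisible by $\xi^{a+b+1}$ and has degree less than $n(a+b+1)$. So a homogeneous local symbol of degree $\ge2n$ is divisible by $\xi^3$. But $X_rq_0$ has the symbol
$$[r]e_0=-rn\,\xi^2\mu^{r+n-3}+O(\xi^3),$$
of degree $r+n-1\ge2n$. This is a contradiction.

For the potential system the terms $\xi^a\tau^b$ also occur. A homogeneous local symbol of degree $>n$ is still divisible by $\xi^2$. The symbol $-2[r]$ of $X_rw$ is not. So $A\in\Psi_n$ in both cases.

Inspecting leading terms as in Theorem 1 shows that $V_A$ annihilates $Q$ exactly for $A\in\Psi_{-1}+\mathbb R$. It annihilates both $Q$ and $w$ exactly for $A\in\Psi_{-2}+\mathbb R$.

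Finally, put $a=\alpha/n$, $b=\beta/n$ and $k=ahg'-bh'g$. By (2.3), the commutator of the operators defining $Z_\alpha(h)$ and $Z_\beta(g)$ is
$$k(T)\partial^{\alpha+\beta-n}+\tfrac12(a+b-1)\,k'(T)\partial^{\alpha+\beta-2n}\quad\bmod\ \Psi_{\alpha+\beta-3n}.$$
Since $\alpha+\beta-3n\le-3$, formula (4.1) follows from (2.4). ∎

The algebra (4.1) depends only on $n$. The fields $Z_n(h)$ always form a centerless Virasoro algebra, and the others form a nilpotent ideal.

### C. Extraction of point symmetries

Whether a symmetry is a point symmetry depends a priori on the dependent variables, so we allow all finite choices. Let $\phi=(\phi_1,\dots,\phi_N)$ be elements of $\mathcal B$. We require only that at each point some $\phi_i$ has a nonzero derivative with respect to a jet variable. We call $V$ a *point symmetry in the variables $\phi$* if
$$V\phi_i=\sum_{j\in\bar J}v_jD_j\phi_i+\eta_i,\tag{4.2}$$
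where $v_j$ and $\eta_i$ are functions of the times and of $\phi$. Contact symmetries are included, since first derivatives can be added to $\phi$.

**Theorem 3.** *For $A=\sum a_k\partial^k\in\Psi$ the following conditions are equivalent.*

*(a) $V_A$ is a point symmetry in some finite set of variables.*

*(b) $a_k=0$ for all $k\ge2$ outside $J$.*

*(c) $V_A$ is a point symmetry in the variable $w$ alone, and also in the variables formed by $w$ and the coefficients of the $B_j$, $j\in J$.*

*(d) $V_Aw$ is a polynomial in $w$ and its derivatives with respect to the times, with coefficients depending on the times.*

*Proof.* Assume (b). Then $A\in\Psi_n$, and (2.5) gives
$$V_Aw=\sum_{j\in\bar J}a_jD_jw+\frac{\partial a_1}{\partial x}w+2a_{-1}.\tag{4.3}$$
From (2.1), (2.4) and (2.5) we also get, for $l\in J$,
$$V_AB_l=\sum_{j\in\bar J}a_jD_jB_l+\sum_{j\in\bar J\cup\{0\}}\frac{\partial a_j}{\partial t_l}B_j+[a_1,B_l]\partial+[a_0,B_l].$$
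Only the first sum contains derivatives of the coefficients of the $B_j$. This proves (c) and (d). Clearly (c) implies (a).

Now assume that (b) fails. Let $k\ge2$ be the largest index outside $J$ with $a_k\not\equiv0$. Apply Lemma 2(i) if $k>n$ and Lemma 2(ii) if $k<n$. In both cases
$$V_A=a_kX_k+\sum_{j\in\bar J}b_jX_j+V',\tag{4.4}$$
where the $b_j$ are functions of the times and $V'$ has weight $\le k-1$.

The part of degree $k$ in the symbol of $V_Aw$ is then $-2a_k[k]$. Under (d) it would be a polynomial in the $[j]$, $j\in\bar J$. Modulo $\xi^2$, such a polynomial is a combination of $1$ and the $\xi\mu^{j-1}$, whereas $[k]\equiv k\xi\mu^{k-1}$. So (d) fails.

Suppose that (4.2) holds, and restrict to the open set where $a_k\ne0$. Let $d$ be the largest weight of a jet variable on which some $f=\phi_i$ depends there. Then $f$ has type $(1,d)$. Choose a point at which $f^\sharp\ne0$. By (4.2) and (4.4), the function
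$$a_kX_kf+\sum_{j\in\bar J}(b_j-v_j)X_jf$$
does not depend on jet variables of weight $\ge d+k$. Its coefficients do not depend on those of weight $>d$.

Let $l\ge k$ be the largest index for which the coefficient $c$ of $X_lf$ is nonzero at the chosen point. Differentiate at this point with respect to the variables of weight $d+l$. Rule (b) in the proof of Lemma 4 gives $c\,[l]f^\sharp=0$, a contradiction. So (a) fails. ∎

For a given set of times this answers the question of [6] in the negative. A $P_\infty$ flow violating (b) is not a point symmetry in any finite set of dependent variables.

### D. The Virasoro subalgebra

Define
$$\Gamma=\{\,n-j:\ j\in J\,\}\cup\{n-1,\ n,\ n+1,\dots\}.$$

**Theorem 4.** *The symmetry $\sum_{\alpha=-1}^nZ_\alpha(h_\alpha)$ is a point symmetry if and only if*
$$h_\alpha^{(\nu)}=0\quad\text{whenever}\quad (n-\alpha)+\sum_{i=1}^\nu(n-j_i)\notin\Gamma,\qquad \nu\ge0,\ \ j_i\in J'.\tag{4.5}$$

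*If $\Gamma$ is closed under addition, the point symmetries are those with arbitrary $h_\alpha$ for $\alpha\in J\cup\{1,0,-1\}$ and $h_\alpha=0$ for all other $\alpha$. They contain the Virasoro algebra of the $Z_n(h)$.*

*Otherwise $h_n''=0$ for every point symmetry, and the point symmetry algebra is solvable.*

*For $J=\{m,n\}$ the first case occurs exactly when $n\ge2m-1$. When $n<2m-1$, the point symmetries are those with $h_n$ affine, $h_m$ constant, $h_1,h_0,h_{-1}$ arbitrary, and all other $h_\alpha$ zero.*

*Proof.* The term $x\partial^{1-n}$ of $\Theta$ and the second term in the definition of $Z_\alpha$ affect only orders $\le1$. So for $k\ge2$, $a_k$ is the coefficient of $z^k$ in
$$\sum_\alpha h_\alpha\Big(t+\frac1n\sum_{j\in J'}jt_jz^{j-n}\Big)z^\alpha .$$
It is a polynomial in the $t_j$, $j\in J'$. Its coefficient at $t_{j_1}\cdots t_{j_\nu}$ is a nonzero multiple of $h_\alpha^{(\nu)}$, where $\alpha=k+\sum_i(n-j_i)$. For $k\le n$, the conditions $k\ge2$ and $k\notin J$ together mean $n-k\notin\Gamma$. Hence (4.5) is condition (b) of Theorem 3.

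If $\Gamma$ is closed under addition, (4.5) only requires $h_\alpha=0$ when $n-\alpha\notin\Gamma$.

If it is not closed, then $(n-j_1)+(n-j_2)\notin\Gamma$ for some $j_1,j_2\in J'$, so $h_n''=0$. By (4.1), the point symmetry algebra is then an extension of the affine algebra of the line by a nilpotent algebra. It is therefore solvable.

For $J=\{m,n\}$, closure means $2(n-m)\ge n-1$. If this fails, (4.5) reduces to $h_n''=0$, $h_m'=0$, and $h_\alpha=0$ for the other $\alpha\ge2$. ∎

**Example 1.** Let $J=\{2,n\}$. Here $\Gamma$ is always closed under addition. The functions $h_n,h_2,h_1,h_0,h_{-1}$ give the five families of [6], and (4.3) is the formula for their action on $w$. For $n\ge4$ the family $Z_0$ fixes $w$ and only shifts $q_0$. By Theorems 1 and 3 this list is complete.

The remaining $n-3$ families $Z_3,\dots,Z_{n-1}$ are discarded in [6]. They are nonzero local symmetries of the potential system, and they are not point symmetries in any finite set of variables.

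**Example 2.** Let $J=\{3,4\}$ and $s=t_3$. Here $W_2=q_1-2w_{xx}$, and the Virasoro generator acts by
$$Z_4(f)w=fw_t+\tfrac34sf'w_s+\tfrac9{32}s^2f''\,(q_1-2w_{xx})+\big(\tfrac14xf'+\tfrac9{128}s^3f'''\big)w_x+\tfrac14f'w+2a_{-1}.$$
By Theorem 3, no choice of dependent variables makes this a point symmetry unless $f''=0$. This three-dimensional equation of the KP hierarchy therefore has a solvable point symmetry algebra.

## V. Conclusions

For every finite system of at least two KP flows we have determined three algebras. The full symmetry algebra of the Sato system is $\Psi/\mathbb R$. The local symmetries form the subquotient $\Psi_n/(\Psi_{-1}+\mathbb R)$, or $\Psi_n/(\Psi_{-2}+\mathbb R)$ in potential form. The point symmetries are cut out by (4.5).

The Virasoro algebra of reparametrizations of $t_n$ is always present among the local symmetries. It consists of point symmetries only when $\Gamma$ is a semigroup. A test for KP origin that demands a Virasoro algebra of point symmetries would thus reject every equation with $m<n<2m-1$.

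The classification covers symmetries that depend on the times and on the coefficients of the dressing operator. It does not cover flows built from eigenfunctions at finite values of the spectral parameter. Nor does it cover scalar equations obtained by differentiating and eliminating the $q_j$, which may have additional solutions. We have not treated the multicomponent hierarchies.
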